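\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Cosmological Constant from the Quantum Barrett-Crane Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Barrett-Crane model at a root of unity has been conjectured to be a condensed phase of Crane-Yetter theory that describes Euclidean gravity with a positive cosmological constant. We prove that its vertex does contain the Regge action with a cosmological term. Localized in the dihedral angles, the $\mathrm{SU}(2)_k$ $10j$-symbol is asymptotic to the cosine of the action of a generic constant-curvature 4-simplex of finite size. We determine the amplitude and the constant phase exactly. Matching the phase gives $|\Lambda_4|\,l_4^2=6\pi/(k+2)$, and both signs of $\Lambda_4$ occur at the same level, even for the same spins. We also prove that the model depends on the triangulation for every $k\ge2$ and every choice of nonzero face and edge weights. It is therefore not the topological phase produced by anyon condensation.
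\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Barrett and Crane designed their state sum for 4D gravity~\cite{BC} so that it could be deformed to a root of unity. There it becomes a finite sum built from the modular tensor category $\mathrm{SU}(2)_k$~\cite{Yetter}, and the deformation has always been expected to switch on the cosmological constant. Zuo gave this expectation a categorical form~\cite{Zuo17,Zuo20}. Conjecture~I of~\cite{Zuo20}, with the conclusions drawn from it there, makes two assertions.

\medskip
\textbf{(A) The model is a combinatorial version of Euclidean general relativity, with a positive cosmological constant given by $k=12\pi/(\Lambda_4l_4^2)$.}

\textbf{(B) The model is the diagonal anyon condensation of the doubled Crane-Yetter theory, and is therefore independent of the triangulation.}
\medskip

The standard test of (A) is the asymptotics of the vertex. Without the deformation, Barrett and Williams found the Regge action of a flat 4-simplex~\cite{BW}. This term was later seen to be hidden under a larger degenerate contribution~\cite{BCE,BS,FL}, from which it can be separated by a boundary state peaked on the dihedral angles~\cite{Rovelli}. With the deformation, the 3D problem was solved by Mizoguchi and Tada~\cite{MT} and by Taylor and Woodward~\cite{TW}, and the 4D model was studied numerically in~\cite{KC}.

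A 4D cosmological term has been obtained from other vertices. Han inserted a Vassiliev invariant into the Euclidean EPRL vertex~\cite{Han11}. Haggard, Han, Kami\'nski and Riello found the curved Regge action, with both signs of the curvature, from a formal $\mathrm{SL}(2,\mathbb C)$ Chern-Simons path integral~\cite{HHKR}. Han then constructed a finite $\mathrm{SL}(2,\mathbb C)$ vertex whose phase is this action up to an integration constant~\cite{Han21}. To our knowledge, the curved action has not been derived from the root-of-unity vertex to which (A) refers.

We give such a derivation, with error bounds and with every constant evaluated. This is Theorem~\ref{thm:main}, our main result. It proves the emergence of gravity in (A) at the level of one 4-simplex, and it corrects both the value of $\Lambda_4$ and the statement about its sign. Theorem~\ref{thm:pachner} disproves (B).

The proof uses Barrett's Fourier transform~\cite{Barrett02,BGM}, which turns the $10j$-symbol into a product of five quantum $6j$-symbols. We identify the five spherical tetrahedra of these symbols with the polar vertex figures of a curved 4-simplex. Their 3D actions then add up to a constant, a linear term and the 4-volume. We treat the $6j$-symbol first, then the Fourier transform, and then the 4D theory.

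\subsection{The notation}

We put
\begin{equation}
r=k+2,\qquad h=\frac\pi r,\qquad [n]=\frac{\sin nh}{\sin h},\qquad N=\sum_{n=1}^{r-1}[n]^2=\frac{r}{2\sin^2h}.
\end{equation}
Spins lie in $\{0,\frac12,\dots,\frac k2\}$. Three spins are admissible if they obey the triangle inequalities and their sum is an integer at most $k$. As in~\cite{Zuo20}, $l_4^2=8\pi\hbar G_4$, with the speed of light set to one. The signature of a symmetric matrix is written $\sgn$.

Geometry is done at unit radius, with curvature $\kappa=\pm1$. Simplices are compact and nondegenerate. Their dihedral angles determine them and range over an open set. In dimension $d$ we use Schl\"afli's formula~\cite{Milnor},
\begin{equation}
\kappa\,\dd V=-\frac1{d-1}\sum_f V_f\,\dd\theta_f,\label{eq:schlafli}
\end{equation}
where $V_f$ is the volume of a codimension-2 face and $\theta_f$ is its \emph{exterior} dihedral angle.

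\section{3D}

Colour the edges of a tetrahedron by spins $b_{ij}$, with an integer sum on each face, and put $x_{ij}=h(2b_{ij}+1)$. Let $\mathcal T\subset(0,\pi)^6$ be the set where the $4\times4$ matrix $(\cos x_{ij})$, with unit diagonal, is positive definite. This set is convex in the cosines, hence connected. A point of $\mathcal T$ is a spherical tetrahedron with edge lengths $x_{ij}$. Write $D$ for the determinant of the matrix and $\psi_{ij}$ for the exterior dihedral angles. By (\ref{eq:schlafli}), the action
\begin{equation}
I_3=\sum x_{ij}\psi_{ij}+2\,\mathrm{Vol}\qquad\text{satisfies}\qquad \dd I_3=\sum\psi_{ij}\,\dd x_{ij}.\label{eq:I3}
\end{equation}

\begin{lemma}\label{lem:6j}
There are smooth functions $c_p:\mathcal T\to\mathbb C$ such that, for every $M$ and uniformly on compact subsets of $\mathcal T$, the Racah-Wigner $6j$-symbol satisfies
\begin{equation}
\{6j\}=\frac{2\pi}{r^{3/2}D^{1/4}}\re\Big[\ee^{\ii(I_3/2h+\pi/4)}\big(1+c_1h+\dots+c_Mh^M\big)\Big]+O(h^M).
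\end{equation}
\end{lemma}

The leading term is the formula of~\cite{TW}.\footnote{In the arXiv version of~\cite{TW} the volume is printed with the opposite sign. The sign in (\ref{eq:I3}) is the one required by Schl\"afli's formula.} Since we shall sum about $r^{10}$ oscillating terms, we need the whole expansion with smooth coefficients, so we prove it here. Saddle point treatments of the Racah sum, and the fact that the saddle equation is quadratic, appear in~\cite{MY,Gurau,CM}.

\subsection{A contour integral}

Let $\tau_1,\dots,\tau_4$ be the half-perimeters of the faces $123$, $124$, $134$, $234$. Let $\eta_1,\eta_2,\eta_3$ be the half-perimeters of the quadrilaterals that omit the edge pairs $(14,23)$, $(13,24)$, $(12,34)$, and let $\eta_4=\pi$. On $\mathcal T$,
\begin{equation}
0<\eta_j-\tau_i<\pi,\qquad \sum\eta_j-\sum\tau_i=\pi .\label{eq:etatau}
\end{equation}
The numbers $T_i=\tau_i/h-\frac32$ and $Q_j=\eta_j/h-2$ are integers. Put $E(n)=\prod_{l=1}^n2\sin lh$, so that $E(n)E(r-1-n)=r$. With this identity, Racah's formula~\cite{KL} becomes
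\begin{equation}
\{6j\}=\frac{2\sin h}{r}\prod_{i,j=1}^4E(Q_j-T_i)^{1/2}\sum_{z=\max T_i}^{\min Q_j}\frac{(-1)^z}{\prod_iE(z-T_i)\prod_jE(Q_j-z)} .
\end{equation}
Consider the trigonometric polynomial
\begin{equation}
f(\zeta)=\prod_{i=1}^4\ \prod_{l=Q_i+1}^{T_i+r-1}2\sin\big(h(l+2)-\zeta\big).
\end{equation}
If $z$ is in the range of summation, $f(h(z+2))$ equals $r^4/\prod E(z-T_i)\prod E(Q_j-z)$. It vanishes at the other integers with $\max Q_j-r<z<\min T_i+r$.

Let $\tau_-$ be the second largest $\tau_i$ and $\eta_+$ the second smallest $\eta_j$, counted with multiplicity. Integrate $f(\zeta)/\sin(\pi\zeta/h)$ around a loop symmetric about the real axis. This gives
\begin{equation}
\{6j\}=\frac{4\sin h}{h\,r^5}\prod_{i,j}E(Q_j-T_i)^{1/2}\ \re\int_\gamma\frac{f(\zeta)\,\ee^{\ii\pi\zeta/h}}{1-\ee^{2\pi\ii\zeta/h}}\,\dd\zeta .\label{eq:contour}
\end{equation}
The path $\gamma$ runs through the upper half-plane from just left of $\tau_-$ to just right of $\eta_+$. We let it meet the real axis vertically, at half-odd multiples of $h$, so that the denominator is bounded away from zero.

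Let $\ell(w)=\log(2\sin w)$ be the branch on the lower half-plane that is real on $(0,\pi)$. Define
\begin{equation}
\varphi(\zeta)=\ii\pi\zeta+\sum_i\int_{\eta_i}^{\tau_i+\pi}\ell(w-\zeta)\,\dd w,\qquad
\varphi_0=\frac12\sum_{i,j}\int_0^{\eta_j-\tau_i}\ell(w)\,\dd w .
\end{equation}
The midpoint Euler-Maclaurin formula gives, locally uniformly for $x\in\mathcal T$ and $\im\zeta>0$,
\begin{equation}
f(\zeta)\ee^{\ii\pi\zeta/h}\sim\ee^{\varphi/h}\prod_j\ee^{-\ell(\eta_j-\zeta)/2}\,(1+\cdots),\qquad
\prod_{i,j}E(Q_j-T_i)^{1/2}\sim r^4\ee^{\varphi_0/h}(1+\cdots).\label{eq:EM}
\end{equation}
The dots are complete expansions in $h$ with analytic coefficients. The factor $r^4$ comes from a factor $\sqrt r$ in each $E(n)$. That constant is fixed by $E(n)E(r-1-n)=r$, because all other terms in the expansion of $\log E(n)$ are odd under $n\mapsto r-1-n$.

Up to and including the real axis we have the bound
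\begin{equation}
|f(\zeta)\ee^{\ii\pi\zeta/h}|\le\exp\big((\re\varphi(\zeta)+o(1))/h\big),\label{eq:bound}
\end{equation}
uniformly on compact sets. To see this, bound $\log|2\sin|$ above by the continuous function $\max(\log|2\sin|,-B)$, pass to the limit in the Riemann sums, and let $B\to\infty$.

\subsection{The saddle equation}

We have $\ee^{\varphi'}=-R$, where $R=\prod_j\sin(\eta_j-\zeta)/\prod_i\sin(\zeta-\tau_i)$. Every saddle point is therefore a root of
\begin{equation}
P(\zeta)=\prod_i2\sin(\zeta-\tau_i)+\prod_j2\sin(\eta_j-\zeta).
\end{equation}
Write $x=x_{12}$, $\bar x=x_{34}$, $\omega=2\zeta-\tau_1-\tau_2$, and
\[
\beta_1=\cos(\tau_1-\tau_2),\quad\beta_2=\cos(\eta_1-\eta_2),\quad\beta_3=\cos(\tau_3-\tau_4),\quad\beta_4=\cos\eta_3 .
\]
Then $P=4(X\tilde X+Y\tilde Y)$, with
\begin{align*}
X&=2\sin(\zeta-\tau_1)\sin(\zeta-\tau_2)=\beta_1-\cos\omega,\\
Y&=2\sin(\eta_1-\zeta)\sin(\eta_2-\zeta)=\beta_2-\cos(\omega-\bar x),\\
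\tilde X&=2\sin(\zeta-\tau_3)\sin(\zeta-\tau_4)=\beta_3-\cos(\omega+x-\bar x),\\
\tilde Y&=2\sin(\eta_3-\zeta)\sin(\eta_4-\zeta)=\cos(\omega+x)-\beta_4 .
\end{align*}
By (\ref{eq:etatau}), none of these vanishes at a root of $P$. At a root put $t=X/Y=-\tilde Y/\tilde X$, and
\[
p=\beta_1-t\beta_2,\qquad\tilde p=\beta_4-t\beta_3,\qquad \nu=\sin\omega-t\sin(\omega-\bar x).
\]
The two equations for $t$ say that $p=\cos\omega-t\cos(\omega-\bar x)$ and $\tilde p=p\cos x-\nu\sin x$. Since $p^2+\nu^2=1-2t\cos\bar x+t^2$, the number $t$ is a root of
\begin{equation}
\mathcal Q(t)=p^2+\tilde p^2-2p\tilde p\cos x-\sin^2x\,(1-2t\cos\bar x+t^2)=C_2t^2+2C_1t+C_0 .
\end{equation}
With $c_{ij}=\cos x_{ij}$, the product formulas for sines and cosines give
\begin{gather*}
C_0=4\prod_{j=3,4}\ \prod_{i=1,2}\sin(\eta_j-\tau_i),\qquad C_2=4\prod_{j=1,2}\ \prod_{i=3,4}\sin(\eta_j-\tau_i),\\
C_1=c_{34}\sin^2x-c_{13}c_{14}-c_{23}c_{24}+c_{12}(c_{13}c_{24}+c_{14}c_{23}).
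\end{gather*}
The product $C_0C_2$ is the product of the Gram determinants of the faces $123$ and $124$. Projecting the vertices $3$ and $4$ orthogonally to the span of $1$ and $2$, we find
\begin{equation}
C_1=-\sqrt{C_0C_2}\,\cos\psi_{12},\qquad \sqrt{C_0C_2}\,\sin\psi_{12}=\sqrt D\,\sin x .\label{eq:cospsi}
\end{equation}
Therefore
\begin{equation}
t=\sqrt{C_0/C_2}\;\ee^{\pm\ii\psi_{12}} .\label{eq:t}
\end{equation}
This is not real, so $P$ has no real root. By (\ref{eq:etatau}) the terms $\ee^{\pm4\ii\zeta}$ cancel in $P$. Hence $P$ has at most one root modulo $\pi$ in the upper half-plane.

Finally put $\tilde\nu=\nu\cos x+p\sin x$. Differentiating $P$ at a root gives
\[
\tfrac18P'=\tilde X\nu-Y\tilde\nu=\beta_3\nu-\beta_2\tilde\nu+(\cos\bar x-t)\sin x .
\]
Substitute $\nu\sin x=p\cos x-\tilde p$ and $\tilde\nu\sin x=p-\tilde p\cos x$. The result is
\begin{equation}
P'=4\mathcal Q'(t)/\sin x=\pm8\ii\sqrt D .\label{eq:Pprime}
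\end{equation}

\subsection{The choice of contour}

Write $\zeta=u+\ii y$ and
\[
U=\re\varphi=-\pi y+\int_0^\pi\rho(w)\log|2\sin(w-\zeta)|\,\dd w .
\]
Here $\rho$ is the $\pi$-periodic function that counts the intervals $[\eta_i,\tau_i+\pi]$ covering a point. It has mean $3$ and is at most $4$. It equals $0$ on $(\max\tau_i,\min\eta_j)$ and $1$ on the rest of $(\tau_-,\eta_+)$, and it is at least $2$ on the complementary arc. The value of the mean forces $\eta_+-\tau_-\le\pi/3$.

For $y>0$,
\begin{equation}
U_y=\sinh2y\int_0^{\pi/2}\frac{g(s)\,\dd s}{\cosh2y-\cos2s},\qquad g(s)=\rho(u+s)+\rho(u-s)-2 .
\end{equation}
Fix $u\in[\tau_-,\eta_+]$ and let $s_0=\min(u-\tau_-,\eta_+-u)$. Then $g\le0$ on $(0,s_0)$, $g\ge0$ on $(s_0,\pi/2)$, and $\int_0^{\pi/2} g=2\pi$. It follows that
\begin{equation}
\frac{\cosh2y-\cos2s_0}{\sinh2y}\,U_y=2\pi-\int_0^{\pi/2}\frac{|g(s)|\,|\cos2s-\cos2s_0|}{\cosh2y-\cos2s}\,\dd s .
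\end{equation}
The right side has positive derivative in $y$ and tends to $2\pi$. So $U$ has a unique minimum point $y(u)\ge0$ on each of these vertical half-lines, and $U_{yy}>0$ there if $y(u)>0$. By uniqueness, $y(u)$ is continuous. It vanishes at both ends of the interval, where $g\ge0$. It is positive where $\rho(u)=0$, since there $U_y\to-\pi$ as $y\downarrow0$.

Let $\zeta_0=u_0+\ii y(u_0)$ be a maximum point of $U$ on the curve $u+\ii y(u)$. Since $y(u_0)$ minimizes $U$ on its line and $U_u=\log|R|$,
\[
U(u+\ii y(u))-U(\zeta_0)\ \ge\ \int_{u_0}^u\log|R(w+\ii y(u))|\,\dd w .
\]
If $|R(\zeta_0)|>1$, moving to the right would increase $U$. If $|R(\zeta_0)|<1$, moving to the left would. The endpoints are no obstacle, because $R(\tau_-)=\infty$ and $R(\eta_+)=0$. Hence $|R(\zeta_0)|=1$.

If $\zeta_0$ were real, it would lie in an interval where $\rho=1$. There $R<0$, so $\zeta_0$ would be a real root of $P$, which is impossible. Thus $y(u_0)>0$ and $\varphi'(\zeta_0)=0$. As $P$ has only one such root, $U<U(\zeta_0)$ everywhere else on the curve. Also $\re(-\varphi''(\zeta_0))=U_{yy}>0$.

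Take for $\gamma$ a piecewise smooth path through $\zeta_0$, close to this curve, with its interior in the open half-plane. The root $\zeta_0$ is simple, so it depends smoothly on the edge lengths. Outside a small disc around $\zeta_0$, the same path serves for all nearby tetrahedra, and by (\ref{eq:bound}) that part is exponentially smaller than the saddle contribution. Inside the disc we apply the saddle point expansion to (\ref{eq:EM}). Using $P'(\zeta_0)=\varphi''(\zeta_0)\prod_j2\sin(\eta_j-\zeta_0)$, we get, locally uniformly on $\mathcal T$,
\begin{equation}
\{6j\}\sim\frac4r\sqrt{2\pi h}\,\re\Big[\ee^{\Phi/h}\,(-P'(\zeta_0))^{-1/2}(1+c_1h+\cdots)\Big],\qquad\Phi=\varphi(\zeta_0)+\varphi_0 .\label{eq:saddle}
\end{equation}
The square root stands for $\prod_j\ee^{-\ell(\eta_j-\zeta_0)/2}$ times the principal value of $(-\varphi'')^{-1/2}$. It is continuous on $\mathcal T$.

\subsection{The critical value}

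Since $\varphi'(\zeta_0)=0$, direct differentiation and (\ref{eq:t}) give
\[
\exp(2\,\partial\Phi/\partial x_{12})=t\sqrt{C_2/C_0}=\ee^{\pm\ii\psi_{12}} .
\]
The same holds for the other edges by symmetry. As $\mathcal T$ is connected, all signs and branches can be fixed at one point.

Take all $x_{ij}=\pi/2$. Then $\tau_i=3\pi/4$ and $\eta_j=\pi$, and $\zeta_0=7\pi/8+\ii y$ with $\arg\sin(\pi/8+\ii y)=\pi/8$. At this point
\[
2\,\partial\Phi/\partial x_{ij}=\frac{\ii\pi}2=\ii\psi_{ij},\qquad \im\Phi=\frac{7\pi^2}8=\frac{I_3}2,\qquad\arg(-P')^{-1/2}=\frac\pi4 .
\]
By (\ref{eq:I3}), $\Phi-\ii I_3/2$ is therefore a real constant on $\mathcal T$. By (\ref{eq:Pprime}), $(-P')^{-1/2}=\ee^{\ii\pi/4}(8\sqrt D)^{-1/2}$ throughout.

To find the constant, shrink a regular tetrahedron to a point. Then $\varphi_0\to0$ and $\rho\to3$ in $L^2$. By the Cauchy-Schwarz inequality, $U-2\pi y\to0$ uniformly on the closed half-plane. Hence $U(\zeta_0)=\max_u\min_yU\to0$, and the constant is zero. Substitution in (\ref{eq:saddle}) proves Lemma~\ref{lem:6j}.\qed

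\section{2D}

Number the tetrahedra of a 4-simplex $0,\dots,4$, and write $e=\{i,j\}$ for the triangle shared by $i$ and $j$. The dual graph is the complete graph $K_5$, embedded in $S^3$ as the 1-skeleton of the polar simplex. Give the triangles spins $a_e$.

The Barrett-Crane vertex is the relativistic evaluation of this graph~\cite{BC,Yetter,BGM}. Split each node $i$ into two trivalent nodes joined by a spin $\iota_i$, and let $\Theta_i,\Theta_i'$ be their theta evaluations. We set
\begin{equation}
W(a)=\sum_{\iota\ \mathrm{admissible}}\ \prod_{i=0}^4\frac{[2\iota_i+1]}{|\Theta_i\Theta_i'|}\ \big|\{15j\}(a,\iota)\big|^2\ \ge\ 0 .\label{eq:W}
\end{equation}
This is independent of the splittings and invariant under renumbering. It equals $(-1)^{2\sum a_e}$ times the evaluation $\langle K_5(a)\rangle_R$ of~\cite{BGM}. The sign cancels on closed manifolds~\cite{BaezC}.

The 2D ingredient is the modular matrix of the $\mathrm{SU}(2)_k$ WZW model,
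\begin{equation}
S_{ab}=\sqrt{2/r}\,\sin\big(h(2a+1)(2b+1)\big),\qquad S^2=1 .
\end{equation}
For a function $\Psi$ of the ten spins, put $\widehat\Psi(b)=\sum_a\Psi(a)\prod_eS_{a_eb_e}$.

We use the following theorem, announced in~\cite{Barrett02} and proved in~\cite[Theorem~1]{BGM}. Let $\Gamma$ be a graph of edges of a triangulation of $S^3$, and let $Z_{\rm TV}(\Gamma(b))$ be the Turaev-Viro sum with the spins on $\Gamma$ held fixed. Then
\[
\langle\Gamma(a)\rangle_R=N\sum_bZ_{\rm TV}(\Gamma(b))\prod_e(-1)^{2a_e}\frac{\sin h(2a_e+1)(2b_e+1)}{\sin h(2b_e+1)} .
\]
For $\Gamma=K_5$ every edge is fixed, so $Z_{\rm TV}$ is a single term. Its factors are $N^{-1}$ for each vertex, $(-1)^{2b_e}[2b_e+1]$ for each edge, $(-1)^{b+b'+b''}$ for each face, and five $6j$-symbols. Each edge lies in three faces, so admissibility makes $\sum b_e$ an integer. We obtain
\begin{equation}
\widehat W(b)=N\,(-1)^{\sum b_e}\prod_{v=0}^4\{6j\}_v ,\label{eq:fourier}
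\end{equation}
where $\{6j\}_v$ carries the six spins $b_e$ with $v\notin e$. The right side is zero for inadmissible $b$.

Let $\hat x_e$ be the operator that multiplies $\widehat\Psi(b)$ by $x_e=h(2b_e+1)$. Then $2\cos\hat x_e$ is fusion with spin $\frac12$: it sends $\Psi$ to $\Psi(a_e+\frac12)+\Psi(a_e-\frac12)$. In the undeformed model, this operation inserts twice the scalar product of the two normals into the integral formula for the vertex~\cite{BW}. So $\hat x_e$ is the dihedral angle operator. For a smooth cutoff function $\chi$ we define the localized vertex
\begin{equation}
W_\chi=\chi(\hat x)\,W .
\end{equation}
Some localization is needed to isolate a cosine, since $W$ itself is nonnegative.

\section{4D}

\subsection{Curved 4-simplices}

Let $\sigma$ be a simplex in $S^4$ ($\kappa=1$) or $H^4$ ($\kappa=-1$), with exterior dihedral angles $x_e$, triangle areas $A_e$ and volume $V$. Its Regge action with cosmological term is
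\begin{equation}
I_4=\sum_eA_ex_e+3\kappa V,\qquad \dd I_4=\sum_e x_e\,\dd A_e .
\end{equation}
Let $v$ also denote the vertex opposite to the tetrahedron $v$. At this vertex, the outward unit normals of the other four tetrahedra span a spherical tetrahedron $\Delta_v$, with edge lengths $x_e$, $v\notin e$. Write $D_v$ for its Gram determinant and $\psi_{v,e}$ for its exterior dihedral angles. Since $\Delta_v$ is polar to the vertex figure, $\psi_{v,e}$ is the angle of the triangle $e$ at $v$.

Let $\mathcal U\subset(0,\pi)^{10}$ be the set where all five tetrahedra $\Delta_v$ exist. It is convex in the cosines, and it contains the angles of all spherical, flat and hyperbolic simplices. On $\mathcal U$ define
\begin{equation}
F(x)=\sum_vI_3(\Delta_v)-\pi\sum_ex_e .
\end{equation}

\begin{lemma}\label{lem:geom}
For a spherical or hyperbolic simplex, $\partial F/\partial x_e=\kappa A_e$ and $F=4\pi^2-3V$.
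\end{lemma}

\begin{proof}
By (\ref{eq:I3}) and the Gauss-Bonnet formula for a triangle,
\[
\partial F/\partial x_e=\sum_{v\notin e}\psi_{v,e}-\pi=\kappa A_e .
\]
So $\dd F=-3\,\dd V$ by (\ref{eq:schlafli}). Shrink $\sigma$ to a point by homotheties in a projective chart. Its angles tend to those of a flat simplex, and $V\to0$. In the limit the angles of each triangle sum to $\pi$, and the $\Delta_v$ tile $S^3$. Hence $F\to2\,\mathrm{Vol}(S^3)=4\pi^2$.
\end{proof}

The matrix $J=(\partial A_e/\partial x_{e'})$ is thus symmetric, and $\kappa J$ is the Hessian of $F$. We call $\sigma$ \emph{generic} if $J$ is invertible, no triangle has area $\pi$, and no two angles of a triangle sum to $\pi$. The last two conditions always hold in $H^4$. We show in Section~\ref{sec:cc} that generic simplices are open and dense for both signs of $\kappa$.

\subsection{Gravity from the Barrett-Crane Model}

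To the spins $a_e$ we attach the numbers
\begin{equation}
\alpha_e=\frac{2\pi(2a_e+1)}{k+2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\sigma_0$ be a generic simplex in $S^4$ or $H^4$. Its dihedral angles have a neighbourhood $\Omega$, mapped diffeomorphically by $x\mapsto A(x)$ onto an open set, with the following property. For every $\chi\in C_c^\infty(\Omega)$, and uniformly over all spins with $\alpha\in A(\Omega)$,
\begin{equation}
W_\chi(a)=\frac{\pi^3}{2\,r^{9/2}}\ \frac{\chi(x)}{\prod_vD_v^{1/4}\,|\det J|^{1/2}}\ \cos\Big(\frac r{2\pi}I_4-\frac\pi4\big(5\kappa+\sgn J\big)\Big)+O(r^{-11/2}).\label{eq:main}
\end{equation}
All geometric quantities refer to the simplex with angles $x\in\Omega$ and areas $A_e=\alpha_e$.
\end{theorem}

\begin{proof}
By (\ref{eq:fourier}),
\begin{equation}
W_\chi(a)=N\Big(\frac2r\Big)^5\sum_b\chi(x)\,(-1)^{\sum b_e}\prod_e\sin\frac{\alpha_ex_e}{2h}\ \prod_v\{6j\}_v ,\label{eq:sum}
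\end{equation}
where $x_e=h(2b_e+1)$. On $\mathcal U$ the inequalities in the admissibility conditions hold automatically, and only the parity conditions remain. They say that the edges of $K_5$ with odd $2b_e$ form a cut.

Cuts make up $2^4$ of the $2^{10}$ parity classes. Modulo $2$, their orthogonal complement consists of the subgraphs with all degrees even. Let $\mathcal M$ be the set of $\mu\in\mathbb Z^{10}$ whose sum at each node of $K_5$ is even. For a smooth compactly supported function $G$, Poisson summation reads
\[
\sum_bG(x)=2^{-6}h^{-10}\sum_{\mu\in\mathcal M}(-1)^{\sum\mu_e}\int G(x)\,\ee^{-\ii\pi\mu\cdot x/h}\,\dd x .
\]

Insert Lemma~\ref{lem:6j} into (\ref{eq:sum}). There are only $O(r^{10})$ terms, so for large $M$ the remainders are negligible. Write $(-1)^{\sum b_e}=-\exp(-\ii\pi\sum x_e/2h)$. Expand the five real parts with signs $\epsilon_v=\pm1$ and the ten sines with signs $s_e=\pm1$. Up to any prescribed power of $h$,
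\begin{equation}
W_\chi=K_r\sum_{\epsilon,s,\mu}(-1)^{\sum\mu_e}\Big(\prod_es_e\Big)\ee^{\ii\pi\sum\epsilon_v/4}\int\frac{\chi\,(1+h\,B_\epsilon)}{\prod_vD_v^{1/4}}\ \ee^{\ii\mathcal F/2h}\,\dd x .\label{eq:poisson}
\end{equation}
Here $B_\epsilon$ is a polynomial in $h$ with smooth coefficients, $K_r=2^{-11}\pi^5Nr^{-25/2}h^{-10}$, and
\[
\mathcal F=\sum_v\epsilon_vI_3(\Delta_v)+\sum_e(s_e\alpha_e-\pi-2\pi\mu_e)\,x_e .
\]
The critical point equations are
\begin{equation}
\sum_{v\notin e}\epsilon_v\psi_{v,e}-\pi+s_e\alpha_e=2\pi\mu_e .\label{eq:crit}
\end{equation}

We first determine which terms are critical at $\sigma_0$ when $\alpha=A(\sigma_0)$.

Suppose the $\epsilon_v$ are not all equal. Any three vertices span a triangle, so some triangle has mixed signs. Call its angles $\psi_1,\psi_2,\psi_3$, where the first two carry the same sign. Then (\ref{eq:crit}) requires
\[
\psi_1+\psi_2-\psi_3-\pi\equiv\pm(\psi_1+\psi_2+\psi_3-\pi)\pmod{2\pi}.
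\]
The upper sign is impossible because $0<\psi_3<\pi$. The lower sign gives $\psi_1+\psi_2=\pi$, which genericity excludes.

If all $\epsilon_v=1$, the equations become $(\kappa+s_e)A_e=2\pi\mu_e$. Since $0<A_e<2\pi$ and $A_e\ne\pi$, we must have $s_e=-\kappa$ and $\mu_e=0$. If all $\epsilon_v=-1$, we find in the same way $s_e=\kappa$ and $\mu_e=-1$. This $\mu$ lies in $\mathcal M$ because $K_5$ has degree four, and its term is the complex conjugate of the previous one.

Now choose $\Omega$ so small that $x\mapsto A(x)$ is a diffeomorphism near $\overline\Omega$, and that every other term has $|\nabla_x\mathcal F|\ge c\,(1+|\mu|)$ on $\Omega\times A(\Omega)$ for some $c>0$. This is automatic for large $\mu$, and follows by continuity for the finitely many remaining terms. Repeated integration by parts shows that all these terms together are $O(h^\infty)$.

The first surviving term has phase $\mathcal F=F(x)-\kappa\,\alpha\cdot x$. By Lemma~\ref{lem:geom}, its only critical point in $\Omega$ is the one with $A(x)=\alpha$. The Hessian there is $\kappa J$, and the critical value is
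\[
4\pi^2-3V-\kappa\sum_eA_ex_e=4\pi^2-\kappa I_4 .
\]
The constant drops out, because $4\pi^2/2h=2\pi r$. Stationary phase with parameters~\cite[Section~7.7]{Hormander} evaluates this term as
\[
K_r(4\pi h)^5\ \frac{\chi(x)\,\ee^{\ii\pi(5+\kappa\sgn J)/4}\,\ee^{-\ii\kappa I_4/2h}+O(h)}{\prod_vD_v^{1/4}\,|\det J|^{1/2}} .
\]
Finally $K_r(4\pi h)^5=\frac12\pi^5Nr^{-15/2}=\frac14\pi^3r^{-9/2}(1+O(h^2))$. Adding the complex conjugate gives (\ref{eq:main}).
\end{proof}

The cutoff is invisible to semiclassical boundary states, so the theorem also gives a statement about the unmodified vertex.

\begin{corollary}\label{cor}
Regard $I_4$, $D_v$ and $J$ as functions of the areas on $A(\Omega)$. For every $G\in C_c^\infty(A(\Omega))$,
\begin{equation}
\lim_{r\to\infty}r^{9/2}\Big(\frac{2\pi}r\Big)^{10}\sum_aG(\alpha)\,\ee^{-\ii rI_4(\alpha)/2\pi}\,W(a)
=\frac{\pi^3}4\int\frac{\ee^{-\ii\pi(5\kappa+\sgn J)/4}\,G(\alpha)\,\dd\alpha}{\prod_vD_v^{1/4}\,|\det J|^{1/2}} .
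\end{equation}
\end{corollary}

\begin{proof}
Put $\Psi(a)=G(\alpha)\ee^{-\ii I_4(\alpha)/2h}$, and choose $\chi=1$ on a neighbourhood of the angles $x(\operatorname{supp}G)$. Apply Poisson summation to $\widehat\Psi(b)$. Since $\partial I_4/\partial\alpha_e=x_e(\alpha)$, a phase is stationary only if $x_e(\alpha)\equiv\pm h(2b_e+1)$ modulo $2\pi$ for all $e$. Hence $\widehat\Psi=O(h^\infty)$ wherever $\chi\ne1$.

Orthogonality gives $|\{6j\}|\le1$, so $|\widehat W|\le N$. Therefore $\sum\Psi W=\sum\Psi W_\chi+O(h^\infty)$. Now insert (\ref{eq:main}). One half of the cosine gives a Riemann sum for the stated integral. The other half gives $O(h^\infty)$, again by Poisson summation, because $2x_e\notin2\pi\mathbb Z$. The remainder contributes $O(1/r)$.
\end{proof}

\subsection{Cosmological Constant}\label{sec:cc}

For regular simplices everything is explicit. Let $\cos x_e=c$ for all $e$. The simplex is hyperbolic for $-\frac13<c<-\frac14$ and spherical for $-\frac14<c<1$. We have
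\[
D_v=D=(1-c)^3(1+3c),\qquad\cos\psi=-\frac c{1+2c},\qquad\kappa A_e=3\psi-\pi .
\]
Differentiating (\ref{eq:cospsi}), with $w=(1-c^2)/\sqrt D$, gives
\[
\frac{\partial\psi_{12}}{\partial x_{12}}=-\frac{2wc^2}{(1+c)(1+2c)},\qquad\frac{\partial\psi_{12}}{\partial x_{13}}=\frac{wc}{1+2c},\qquad\frac{\partial\psi_{12}}{\partial x_{34}}=-w .
\]
An edge of $K_5$ lies in three of the $\Delta_v$, two adjacent edges lie in two, and two disjoint edges lie in one. The matrices of adjacent pairs and of disjoint pairs have joint eigenvalues $(6,3)$, $(1,-2)$ and $(-2,1)$, with multiplicities $1$, $4$ and $5$. So the eigenvalues of $\kappa J$ are $(1-c)/\big((1+2c)\sqrt D\big)$ times
\begin{equation}
-3(1-c),\qquad2(1+4c),\qquad-(1+3c)(1+4c),
\end{equation}
with the same multiplicities.

Every regular curved simplex with $c\ne0$ is therefore generic. Genericity is the nonvanishing of finitely many analytic functions on the connected set $\mathcal U$, so it is an open dense condition, as claimed. Moreover $\sgn J=-2$ in the spherical case and $\sgn J=0$ in the hyperbolic case. For equal spins, both cases of (\ref{eq:main}) reduce to one formula:
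\begin{equation}
W_\chi(a)=\frac{\pi^3}{8\sqrt3\,r^{9/2}}\ \frac{\chi(x)\,(1+2c)^5}{(1-c)^{7/4}(1+3c)^{5/4}|1+4c|^{9/2}}\ \cos\Big(\frac r{2\pi}I_4-\frac{3\pi}4\Big)+O(r^{-11/2}).
\end{equation}
Each area in $(0,\pi/2)$ is attained by one regular spherical simplex and one regular hyperbolic simplex. The same ten spins thus carry both geometries, at the same order in $r$.

Let us restore units. A simplex of curvature radius $L$ has $\Lambda_4=3\kappa/L^2$. Its Einstein-Hilbert action, including the corner terms, is $L^2I_4/8\pi G_4$. Identifying the phase in (\ref{eq:main}) with this action divided by $\hbar$ gives $L^2=r\,l_4^2/2\pi$, that is,
\begin{equation}
\Lambda_4\,l_4^2=\pm\frac{6\pi}{k+2},\qquad\text{area of }e=l_4^2\,(2a_e+1).\label{eq:Lambda}
\end{equation}
Compared with (A), the level is shifted by $2$ and the coefficient is halved. The value $12\pi$ belongs to the self-dual formulation, in which a single chirality supplies the whole action. The positivity argument of~\cite{Zuo20} does not carry over to the model:

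\medskip
\textbf{A positive level fixes the magnitude of the cosmological constant, but not its sign.}
\medskip

This confirms, for a finite categorical vertex, the behaviour found formally in~\cite{HHKR} for $\mathrm{SL}(2,\mathbb C)$.

\subsection{Anyon-Condensation Picture}

Setting $b=0$ in (\ref{eq:fourier}) gives
\begin{equation}
\sum_aW(a)\prod_e[2a_e+1]=N^6 .
\end{equation}
This is the condensed evaluation. Each edge of the graph carries the whole algebra $\bigoplus_aR_a\boxtimes R_a^\vee$, and the result is a constant. It sees only the smallest eigenvalue of each $\hat x_e$, whereas the geometries of Theorem~\ref{thm:main} lie at spins $b_e$ of order $k$.

In the state sum the spins cannot be summed separately in each 4-simplex, because a triangle is shared by several of them. The model has long been regarded as non-topological for such reasons~\cite{RW,BLS}, a view rejected in~\cite{Zuo20}. We now settle the point for all weights. Consider
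\begin{equation}
Z=\sum_a\ \prod_{\text{triangles}}w_2\prod_{\text{tetrahedra}}w_3\prod_{\text{4-simplices}}W ,
\end{equation}
where $w_2$ is a function of one spin and $w_3$ is a symmetric function of four. On a manifold with boundary, we fix the boundary spins and omit the boundary weights.

Number the facets of a 5-simplex $0,\dots,5$, so that its tetrahedra are the intersections $ij$ and its triangles are the intersections $ijl$. Let $B_1$ be the union of the facets $3,4,5$, and $B_2$ the union of $0,1,2$. These two balls have the same boundary, and the 3-3 Pachner move exchanges them.

\begin{theorem}\label{thm:pachner}
Let $k\ge2$. Suppose that $w_2$ never vanishes, and that $w_3$ does not vanish on quadruples admitting an intertwiner. Then there are boundary spins with $Z(B_1)=0$ and $Z(B_2)\ne0$. If the weights are positive, then
\[
Z(B_1\cup B_1)>Z(B_1\cup B_2).
\]
Here both sides are 4-spheres glued from the same numbers of simplices in each dimension.
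\end{theorem}

\begin{proof}
Take
\[
a_{013}=a_{023}=a_{123}=a_{014}=a_{015}=a_{045}=a_{145}=\tfrac12,\qquad a_{035}=1,
\]
with all other boundary spins zero. The only interior triangle of $B_1$ is $345$. The tetrahedron $34$ forces $a_{345}=0$, and the tetrahedron $35$ forces $a_{345}=1$. Hence $Z(B_1)=0$.

In $B_2$ the tetrahedron $12$ forces $a_{012}=\frac12$, so the sum has a single term. The graph of the facet $i$ carries the spin $a_{ijl}$ on its edge $jl$. After deleting the edges of spin zero, we are left with the following graphs.
\begin{itemize}
\item Facet $2$: the loop $013$, with spin $\frac12$.
\item Facet $1$: the loops $023$ and $045$, with spin $\frac12$, meeting at the node $0$.
\item Facet $0$: the loops $123$ and $145$, with spin $\frac12$, meeting at the node $1$, and the edge $35$ with spin $1$.
\end{itemize}
Each graph lies in a disc made of faces of the polar simplex, so it is planar. Split the four-valent nodes so as to separate the two loops, using the intermediate spin $0$ in facet $1$ and the intermediate spin $1$ in facet $0$. The three evaluations have moduli $[2]$, $[2]^2$ and $\Theta(\frac12,\frac12,1)^2/[3]$. None is zero for $k\ge2$. By (\ref{eq:W}) the three factors $W$ are positive, so $Z(B_2)\ne0$.

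For positive weights, gluing along the boundary defines a positive definite inner product on real functions of the admissible boundary spins. Renumbering the facets gives $\|Z(B_1)\|=\|Z(B_2)\|$. Hence
\[
Z(B_1\cup B_1)-Z(B_1\cup B_2)=\tfrac12\|Z(B_1)-Z(B_2)\|^2>0 .\qedhere
\]
\end{proof}

The double $B_1\cup B_1$ is a triangulation in the generalized sense usual for spin foams. No normalization depending only on the numbers of simplices can remove the discrepancy. The condensed phase is topological, so (B) fails for all $k\ge2$. This range is sharp: for $k=1$ and unit weights, $Z$ counts $\mathbb Z_2$-valued 2-cocycles and is invariant under the 3-3 move.

\section{Discussion}

We close by stating what these results do and do not establish.

\medskip
1. Einstein's equations.

If an interior triangle lies in $d$ 4-simplices, their exterior angles add up to its deficit angle plus $(d-2)\pi$. The extra term only changes $\exp(\ii r\sum I_4/2\pi)$ by the sign $(-1)^{(2a+1)(d-2)}$. Equally oriented vertices therefore combine into the Regge action of the whole complex, with its cosmological term. The variables, however, are areas and not lengths~\cite{BRW}. We have not shown that the full state sum has general relativity as a continuum limit, and that part of (A) remains open.

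\medskip
2. The degenerate sector.

Theorem~\ref{thm:main} and Corollary~\ref{cor} describe the vertex near generic curved simplices. They do not give the pointwise size of the unlocalized $W$. As in the undeformed model, we expect that to be governed by degenerate configurations.

\medskip
3. The categorical picture.

The modular data of $\mathrm{SU}(2)_k$ suffice to produce curved 4D geometry, with the 4-volume assembled from five 3D Turaev-Viro weights. In this respect the proposal of~\cite{Zuo20} is borne out. Theorem~\ref{thm:pachner} shows that one cannot have topological invariance at the same time.

\medskip
4. Lorentzian signature.

All our statements are Euclidean. The sign argument of~\cite{Zuo20} has the same form in both signatures, so (\ref{eq:Lambda}) suggests that its Lorentzian version should be re-examined as well.

\end{document}
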